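# The Exact Capacity of Noisy Superdense Coding with a Limited Supply of Entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Superdense coding spends entanglement to raise the classical rate of a quantum link. When the link is noisy and entanglement is scarce, the best rate is generally known only as a limit over arbitrarily many channel uses. We remove this limit for weak noise. For every fixed positive entanglement rate, the capacity of every sufficiently low-noise qubit channel equals Shor's single-letter rate. This includes combined amplitude and phase damping, as well as depolarizing noise. The converse covers all encodings and receivers, and hence all combinations of error correction and receiver-side purification. We also find the leading noise correction in closed form.

## I. Introduction

Superdense coding sends two bits with one qubit and one ebit [1]. To protect it against amplitude and phase damping, Shubha and Farheen [2] combine the five-qubit code with an adaptive purification step at the receiver. Their scheme uses one ebit per five transmissions and delivers at most $0.4$ bits per transmission. We ask for the highest rate that any scheme can reach with a given supply of entanglement.

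Shor [3] found an achievable single-letter rate whose regularization is the capacity [3], [4]. The regularization is sometimes necessary [5]. It can be dropped for Hadamard channels, such as pure dephasing, and for erasure channels [4], [6], [7]. Approximate additivity gives outer bounds for other channels, with a nonzero error term [8].

For qubits, both ends of the trade-off curve are now understood. Unlimited entanglement was treated in [9]. The unassisted capacity was recently found for amplitude damping [10] and then for all qubit channels (see [11], [12] and their references). Exact low-noise formulas have also appeared for the unassisted classical and quantum capacities [13], [14]. Sharp output-entropy bounds are known for tensor powers of certain qubit channels [15]. To our knowledge, the curve between the two ends has remained undetermined for both amplitude damping and depolarizing noise.

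Our converse removes one channel input at a time and replaces the other inputs by an ensemble. This induction comes from the proofs for entanglement-breaking and Hadamard channels [16], [6], where the ensemble is produced by measuring the removed input. We also measure the purifying system, in a way adapted to the correlations present.

**Contributions.**

1. We prove that the capacity is exactly single-letter at each positive entanglement rate once the noise is small enough (Theorem 7).
2. We determine the capacity up to $O(\gamma)$ at noise level $\gamma$, uniformly in the entanglement rate.
3. We prove the underlying entropy inequality for an arbitrary partner channel, with constants independent of its dimension (Proposition 6).

Sections II and III give the background and two entropy estimates. Sections IV and V prove the main inequality. Sections VI and VII derive and discuss the capacity.

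## II. Background and Technical Overview

All spaces are finite dimensional. Entropies are in nats, so one ebit is $\ln2$. We write $S(T)=-\operatorname{Tr}T\ln T$ for $T\ge0$, $h$ for the binary entropy, and $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

### A. Superdense Coding

Let $\mathcal N$ be a qubit channel with complementary channel $\Phi$. Let $\mathcal C(P)$ be its classical capacity, without feedback, when $P$ nats of pure entanglement are available per use. For ensembles of possibly mixed states $\tau_x$ with mean $\bar\tau$, define

$$\mathcal R_{\mathcal N}(P)=\max_{\mathbb E S(\tau_x)\le P}\Big\{S(\mathcal N\bar\tau)+\mathbb E\big[S(\tau_x)-S(\Phi\tau_x)\big]\Big\}.\tag{1}$$

The coding theorem [3], [4] states that

$$\mathcal C(P)=\lim_{n\to\infty}\tfrac1n\mathcal R_{\mathcal N^{\otimes n}}(nP)\ \ge\ \mathcal R_{\mathcal N}(P).\tag{2}$$

The function $\mathcal R=\mathcal R_{\mathcal N}$ is concave and nondecreasing. Refining an ensemble into pure states gives $\mathcal R(P)\le\mathcal R(0)+P$. Hence $\mathcal R$ has a supporting line of slope in $[0,1]$ at every $P\ge0$.

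### B. Quantum Noise Channels

The model of [2] combines amplitude damping $p$ with phase damping $q$. The two maps commute, and their composition has Kraus operators

$$K_0=\sqrt{1-\tfrac q2}\begin{pmatrix}1&0\\0&\sqrt{1-p}\end{pmatrix},\quad K_1=\sqrt p\,|0\rangle\langle1|,\quad K_2=\sqrt{\tfrac q2}\begin{pmatrix}1&0\\0&-\sqrt{1-p}\end{pmatrix}.\tag{3}$$

### C. Quantum Correlations

For positive operators, put $D(\rho\|\pi)=\operatorname{Tr}\rho(\ln\rho-\ln\pi)-\operatorname{Tr}(\rho-\pi)\ge0$. If $Y$ labels an ensemble on $W$, then $I(Y;W)$ is its Holevo information. We use two known results.

*Frenkel's formula* [17] is

$$D(\rho\|\pi)=\int_1^\infty\big[t^{-1}\operatorname{Tr}(\rho-t\pi)_++t^{-2}\operatorname{Tr}(\pi-t\rho)_+\big]dt.$$

For $R_0,R_1\ge0$, let $e(t)=\min_\Pi[\operatorname{Tr}R_0\Pi+t\operatorname{Tr}R_1\Pi^\perp]$, with the minimum over projectors. Apply the formula to $D(R_0\|R_0+yR_1)$ and $D(yR_1\|R_0+yR_1)$ and add the results. This gives

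$$S(R_0)+S(yR_1)-S(R_0+yR_1)=\int_0^\infty e(t)\frac{y}{y+t}\frac{dt}t.\tag{4}$$

*The theorems of Uhlmann and of Fuchs and Caves* [18], [19] apply when $TT^\dagger=\rho$ and $T$ has at least as many columns as rows. They give

$$\min_{UU^\dagger=I}\|T-\sqrt\pi\,U\|_2^2=\max\sum_i(\sqrt{a_i}-\sqrt{b_i})^2.\tag{5}$$

The maximum is over measurements, with outcome weights $a_i$ for $\rho$ and $b_i$ for $\pi$.

## III. Methodology

### A. Channel Modeling

A qubit channel has *noise level* $\gamma>0$ if it has Kraus operators $K_0,\dots,K_3$ with

$$K_0\ge0,\qquad\sum_{k\ge1}\operatorname{Tr}K_k^\dagger K_k=2\gamma,\qquad|\operatorname{Tr}K_k|\le\gamma\quad(k\ge1).$$

Then $K_0=I+O(\gamma)$. Up to an output unitary, every nonunitary channel close to a unitary one has this form with small $\gamma$. To see this, take Hilbert–Schmidt orthogonal Kraus operators and remove the polar unitary of the largest. Then $\operatorname{Tr}K_k=\operatorname{Tr}(I-K_0)K_k=O(\gamma^{3/2})$.

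We use the complement $\Phi(\tau)_{kl}=\operatorname{Tr}K_k\tau K_l^\dagger$. For every state $\tau$,

$$\Phi(\tau)_{00}\ge1-2\gamma.\tag{6}$$

Put $\vec\kappa_k=\frac12\operatorname{Tr}(\vec\sigma K_k)$, where $\vec\sigma$ lists the Pauli matrices, and

$$\Gamma=\max_{\hat n\in\mathbb R^3,\ |\hat n|=1}\ \sum_{k\ge1}|\vec\kappa_k\cdot\hat n|^2.$$

For small $\gamma$ we have $\gamma/4\le\Gamma\le\gamma$. Define $r(P)\in[0,1]$ by $h\big(\frac{1+r(P)}2\big)=P$, and write $\ell=\ln(1/\gamma)$.

**Lemma 1.** Uniformly in the channel and in $P\in[0,\ln2]$,

$$\mathcal R(P)=\ln2+P-\big(\gamma-\Gamma r(P)^2\big)\ell+O(\gamma).\tag{7}$$

*Proof.* Let $\tau$ have Bloch vector $\vec r$. Then $\Phi(\tau)_{00}=1-\gamma-\vec b\cdot\vec r$ for a fixed $\vec b$ with $|\vec b|\le\gamma$. Also $\Phi(\tau)_{k0}=\vec\kappa_k\cdot\vec r+O(\gamma)$, and the entries with $k,l\ge1$ are $O(\gamma)$. Computing $\operatorname{Tr}\Phi(\tau)^2$ shows that the three small eigenvalues sum to the bracket below, up to $O(\gamma^{3/2})$. Hence

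$$S(\Phi\tau)=\Big[\gamma+\vec b\cdot\vec r-\sum_{k\ge1}|\vec\kappa_k\cdot\vec r|^2\Big]\ell+O(\gamma).\tag{8}$$

For a maximizing $\hat n$, the two equiprobable Bloch vectors $\pm r(P)\hat n$ achieve (7).

Conversely, take an ensemble with mean entropy $P'\le P$ and mean Bloch vector $\bar r$. The channel moves Bloch vectors by $O(\gamma)$, so Pinsker's inequality gives

$$S(\mathcal N\bar\tau)+\gamma\ell|\bar r|\le\ln2+O(\gamma).$$

Qubit entropy is $\ln2-\sum_{j\ge1}|\vec r|^{2j}/(2j(2j-1))$. As a function of $|\vec r|^2$, it is strictly concave with slope at most $-1/2$. Therefore

$$\mathbb E|\vec r|^2\le r(P')^2\le r(P)^2+2(P-P').$$

Substituting into (1) and (8), and using $2\Gamma\ell\le1$, gives the upper bound. ∎

### B. Entropy Metrics Calculation

Let $\omega>0$ have eigenvalues $\omega_i$. A singular $\omega$ is always restricted to its support. For $s\ge0$, define

$$G_\omega(B;s)=\sum_{ij}\frac{|B_{ij}|^2}{\omega_i+s\omega_j}=\max_v\big[2\operatorname{Re}\operatorname{Tr}v^\dagger B-\operatorname{Tr}\omega vv^\dagger-s\operatorname{Tr}\omega v^\dagger v\big].\tag{9}$$

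These are the standard forms underlying monotone metrics [20]. They are nonincreasing in $\omega$ and in $s$, while $sG_\omega(B;s)$ is nondecreasing in $s$. By the Schwarz inequality, they do not increase when a channel acts on both $\omega$ and $B$.

For Hermitian $X$, put

$$g_\omega(X)=\int_0^\infty\frac{G_\omega(X;s)}{1+s}ds=2\int_0^1\frac{G_\omega(X;s)}{1+s}ds.$$

With $\omega_u=\omega+uX$, Taylor's formula gives

$$D(\omega+X\|\omega)=\int_0^1(1-u)\,g_{\omega_u}(X)\,du.\tag{10}$$

It follows that $D\le g_\omega(X)$, and that $D\ge g_\omega(X)/(2M)$ if $\omega+X\le M\omega$ with $M\ge1$. Such comparisons appear in [21]. Our argument cannot afford to lose a constant factor, so we sharpen them.

**Lemma 2.** Let $0\le\omega+X\le M\omega$ with $M\ge1$, and write $G(s)=G_\omega(X;s)$. There are $s_*,c,C>0$, depending only on $M$, such that

$$\int_0^{s_*}G+cG(1)\ \le\ D(\omega+X\|\omega)\ \le\ \int_0^1G+CG(1),\tag{11}$$

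$$\big|D(\omega+X\|\omega)-\tfrac12g_\omega(X)\big|\le CG(1).\tag{12}$$

*Proof.* The maximizer for $G_\sigma(X;s)$ is $v=\int_0^\infty e^{-t\sigma}Xe^{-st\sigma}dt$. If $\pm X\le m\sigma$, then $X=\sqrt\sigma\,T\sqrt\sigma$ with $\|T\|\le m$. Cauchy–Schwarz in $t$ then gives $\|v\|\le m/(2\sqrt s)$. Also, for any $v$,

$$|\operatorname{Tr}Xv^\dagger v|\le\big(2G(1)\operatorname{Tr}\omega(v^\dagger v)^2\big)^{1/2}\le\|v\|\big(2G(1)\operatorname{Tr}\omega v^\dagger v\big)^{1/2}.\tag{13}$$

We will use $G(s)\le G(1)/s$ for $s\le1$.

*Lower bound.* Let $v$ be the maximizer for $G(t)$, where $t\le1$. Then $\|v\|\le M/(2\sqrt t)$ and $t\operatorname{Tr}\omega v^\dagger v\le G(t)$. Use $v/M$ as a trial matrix in (9). Since $\omega_u\le M\omega$, (13) gives

$$M\,G_{\omega_u}(X;Mt)\ge G(t)-t|\operatorname{Tr}Xv^\dagger v|\ge G(t)-MG(1)/\sqrt t.$$

The range $s\le Ms_*$ therefore contributes at least

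$$\int_0^{s_*}G-M(s_*+2\sqrt{s_*})G(1)$$

to (10). The range $1/2\le s\le1$ contributes at least $G(1)/(4M)$. A sufficiently small $s_*<1/(2M)$ proves the bound.

*Upper bound.* Put $a=1-u$, so that $\omega_u\ge a\omega$ and $G_{\omega_u}(X;s)\le G(1)/(as)$. The maximizer $v$ for $G_{\omega_u}(X;s)$ satisfies

$$\|v\|\le\frac{M}{2a\sqrt s},\qquad s\operatorname{Tr}\omega v^\dagger v\le\frac{G(1)}{a^2s}.$$

By (9) and (13),

$$G_{\omega_u}(X;s)\le\frac{G(s/a)}a+s|\operatorname{Tr}Xv^\dagger v|\le\frac{G(s/a)}a+\frac{MG(1)}{a^2\sqrt s}.$$

The excess over $G(s/a)/a$ is also at most $G(1)/(as)$. It is thus at most the geometric mean $\sqrt M\,G(1)a^{-3/2}s^{-3/4}$, which is integrable against $2a\,da\,ds$. The main term contributes at most

$$\int_0^12a\int_0^{1/a}G(t)\,dt\,da\le\int_0^1G+2G(1).$$

Finally, both integrals in (11) differ from $g_\omega(X)/2$ by at most $CG(1)$. This proves (12). ∎

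## IV. A Correlation Profile as a Metric

Let $\rho$ be a state of a qubit $A$ and an arbitrary system $W$, with marginals $\tau$ and $\omega$. Put $X=\rho-\tau\otimes\omega$. In an eigenbasis of $\omega$, it consists of traceless $2\times2$ blocks $X^{ij}$.

Call $\rho$ *$\delta$-regular* if $\tau\ge\delta I$. In that case

$$\rho\le2I\otimes\omega\le(2/\delta)\,\tau\otimes\omega.\tag{14}$$

In Sections IV and V, the constants $c,C>0$ depend only on $\delta$ and may change between lines. They never depend on $W$.

For a $\delta$-regular state, choose a basis $x_0=I,x_1,x_2,x_3$ of qubit operators with $\operatorname{Tr}\tau x_k^\dagger x_l=\delta_{kl}$. Set $B_k=\operatorname{Tr}_A\rho x_k^\dagger$, so that $X=\sum_{k=1}^3x_k\tau\otimes B_k$. The *correlation profile* consists of

$$G_W(s)=\sum_{k=1}^3G_\omega(B_k;s),\qquad w_W(s)=sG_W(s),\qquad J_W(s)=\int_0^sG_W.$$

Equivalently, in an eigenbasis of $\tau$,

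$$G_W(s)=\sum_{ij}\frac{\beta_{ij}}{\omega_i+s\omega_j},\qquad\beta_{ij}=\sum_{ab}\frac{|X^{ij}_{ab}|^2}{\tau_b}.$$

Here $\|X^{ij}\|_2^2\le\beta_{ij}\le\|X^{ij}\|_2^2/\delta$, and hence $\beta_{ij}\le\beta_{ji}/\delta$. The same notation applies to a state on $AV$.

**Lemma 3.** There are $s_1,c_0>0$, depending only on $\delta$, such that $\delta$-regular states satisfy

$$I(A;W)\ge J_W(s_1)+c_0G_W(1).\tag{15}$$

If $E$ is the output of $\Phi$ on $A$ and $\gamma\le1/4$, they also satisfy

$$I(E;V)\le J_V(\gamma)+Cw_V(\sqrt\gamma).\tag{16}$$

*Proof.* We have $G_{\tau\otimes\omega}(X;s)\ge\delta G_W(\delta s)$. Thus (11) and (14) give (15).

For (16), let $\omega=\rho_V$. Let $\mu_a$ be the nonzero eigenvalues of $\Phi(\tau)$, with $\mu_0\ge1-2\gamma$ by (6). Fix $i,j$, and put $\beta=\beta_{ij}$ and $t=\omega_j/\omega_i$.

The real and imaginary parts of the operator $X^{ij}$ lie between $\pm C\sqrt\beta\,\tau$. Hence $\Phi(X^{ij})_{ab}=\sqrt{\mu_a\mu_b}\,T_{ab}$ with $\|T\|\le C\sqrt\beta$. Tracelessness gives $|T_{00}|\le C\gamma\sqrt\beta$.

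Put $d_{ab}=|\Phi(X^{ij})_{ab}|^2/\mu_b$ and $z_{ab}=\mu_b/\mu_a$. Then

$$\sum d_{ab}\le\beta,\qquad\sum d_{ab}z_{ab}\le C\beta,\qquad\sum d_{ab}\sqrt{z_{ab}}\le C\sqrt\gamma\,\beta.$$

The first inequality is monotonicity of $G_\tau((X^{ij})^\dagger;0)$ under $\Phi$. The other two follow from the bounds on $T$.

The pair $(i,j)$ contributes

$$\frac1{\omega_j}\sum_{ab}d_{ab}\Big[\ln(1+z_{ab}t)+C\frac{z_{ab}t}{1+z_{ab}t}\Big]$$

to the upper bound (11) for $I(E;V)$.

Suppose $t\ge1$. By $\ln(1+x)\le2\ln(1+\sqrt x)$ and Jensen's inequality, the logarithmic terms sum to at most $2\beta\ln(1+C\sqrt{\gamma t})$. For the other terms, use $x/(1+x)\le\min(1,\sqrt x)$. The contribution is at most

$$\frac\beta{\omega_j}\Big[\ln(1+\gamma t)+C\min(1,\sqrt{\gamma t})\Big].\tag{17}$$

If $t<1$, the contribution is at most

$$\frac{C\beta}{\omega_j}\min(t,\sqrt{\gamma t})=\frac{C\beta}{\omega_i}\min(1,\sqrt{\gamma/t}).$$

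This is absorbed by the error term in (17) for the pair $(j,i)$.

The main terms in (17) sum to at most $J_V(\gamma)$. For $t\ge1$ we have $\min(1,\sqrt{\gamma t})\le2t\sqrt\gamma/(1+t\sqrt\gamma)$, so the errors sum to at most $Cw_V(\sqrt\gamma)$. ∎

We also need a fixed weak measurement on $A$:

$$F_m=\sqrt{(I+m/2)/6},\qquad m\in\{\pm\sigma_x,\pm\sigma_y,\pm\sigma_z\}.$$

Outcome $m$ has probability $f_m\in[1/12,1/4]$ and leaves $\rho_m=F_m\rho F_m/f_m$, with marginals $\tau_m,\omega_m$. We have $\omega/3\le\omega_m\le3\omega$.

If $\rho$ is $\delta$-regular, then $\rho_m$ is $\delta/3$-regular. Denote its basis by $x_{m,k}$ and its correlation operators by $B_{m,k}$ for $k=1,2,3$. Put $B_{m,0}=\omega_m-\omega$.

**Lemma 4.** For $\delta$-regular states on $AV$,

$$\sum_mf_m\sum_{k=0}^3G_\omega(B_{m,k};s)=G_V(s),\qquad\sum_mf_mG_\omega(B_{m,0};s)\ge\frac\delta9G_V(s).\tag{18}$$

For all states on $AV$, with an absolute constant $C_0$,

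$$I(E;V)\le I(m;V)+C_0\gamma.\tag{19}$$

*Proof.* Write $X^{ij}=\xi\tau$. The numbers $(B_{m,k})_{ij}$ are the coefficients of $F_m\xi F_m^{-1}$ in the basis $x_{m,k}$. Their squared moduli sum to $\operatorname{Tr}(\tau\xi^\dagger F_m^2\xi)/f_m$. Averaging over $m$ gives $\operatorname{Tr}\tau\xi^\dagger\xi=\beta_{ij}$, which proves the identity.

The inequality in (18) follows from the Pauli expansion, which gives, without any regularity assumption,

$$\sum_m|\operatorname{Tr}F_m^2X^{ij}|^2/f_m\ge\|X^{ij}\|_2^2/9.$$

Together with (10), this also yields $I(m;V)\ge g_{I\otimes\omega}(X)/54$.

By (6), every output of $\Phi$ is within $O(\sqrt\gamma)$ of $|0\rangle\langle0|$. Since $X^{ij}$ is traceless, $\|\Phi(X^{ij})\|_2^2\le O(\gamma)\|X^{ij}\|_2^2$. For $\eta>0$, (10) now gives

$$I(E;V)\le D\big(\rho_{EV}\,\|\,(\Phi\tau+\eta I)\otimes\omega\big)\le\frac2\eta\,g_{I\otimes\omega}(\Phi X)+8\eta\le\frac{O(\gamma)}\eta I(m;V)+8\eta.$$

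Take $\eta$ to be a sufficiently large absolute multiple of $\gamma$. ∎

## V. Adaptive Steering

To obtain an exact capacity we must remove the error in (19). The next lemma constructs an ensemble that reproduces the profile below a threshold $y$, and bounds its information cost.

Let $\theta=(\theta_1,\theta_2,\theta_3)$ be uniform on $\{\pm1,\pm i\}^3$. Operators $\omega_\theta\ge0$ with $\mathbb E\omega_\theta=\omega$ define an ensemble with probabilities $n_\theta/64$, where $n_\theta=\operatorname{Tr}\omega_\theta$.

**Lemma 5.** For a $\delta$-regular state and $0<y\le1/4$, there is such an ensemble with $\omega_\theta\le C\omega$ and

$$|n_\theta-1|^2\le Cw_W(y),\qquad\sum_{k=1}^3G_\omega\big(\mathbb E\bar\theta_k\omega_\theta-B_k;0\big)\le CG_W(y),\tag{20}$$

$$I(\theta;W)\le J_W(y)+2\int_y^{\sqrt y}G_W+Cw_W(\sqrt y).\tag{21}$$

Moreover, $w_W(y)\le3y$.

*Proof.* We drop the subscript $W$. Purify $\rho$ to a vector $\psi$ on $WR$, where $R$ contains $A$ and $\dim R\ge4\dim W$. Regard $x_k\psi$ as a matrix $\Psi_k:R\to W$. Then

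$$\Psi_0\Psi_0^\dagger=\omega,\qquad\Psi_0\Psi_k^\dagger=B_k,\qquad\|\Psi_k\|_2=1.$$

The matrix $Q=\omega^{-1/2}\Psi_0$ satisfies $QQ^\dagger=I$. Hence $G(0)=\sum_k\|Q\Psi_k^\dagger\|_2^2\le3$, which proves the last claim.

Stack $\Psi_1,\Psi_2,\Psi_3$ into $\Psi$, and put $\Xi=\Psi\Psi^\dagger$. Define $e(t)$ as in Section II-C, with $R_0=\Psi_0^\dagger\Psi_0$ and $R_1=\Psi^\dagger\Psi$.

*Step 1: comparing $e$ with $w$.* For $0<\eta\le1$, set

$$T_\eta=\begin{pmatrix}\Psi_0\\\sqrt\eta\,\Psi\end{pmatrix},\qquad\rho'=T_\eta T_\eta^\dagger,\qquad\pi'=\omega\oplus(\eta I_3\otimes\omega).$$

These operators are the images of $\rho$ and $\tau\otimes\omega$ under one completely positive map. Thus $\rho'\le(2/\delta)\pi'$.

The blocks of $\Xi'=\Xi-I_3\otimes\omega$ are linear combinations of the $B_k$ with bounded coefficients. Consequently

$$G_{\pi'}(\rho'-\pi';1)=2w(\eta)+\eta\,G_{I_3\otimes\omega}(\Xi';1)\le Cw(\eta).\tag{22}$$

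Separating the diagonal and off-diagonal blocks, and using (4), gives

$$D(\rho'\|\pi')=\int_0^\infty e(t)\frac\eta{\eta+t}\frac{dt}t+\eta D(\Xi\|I_3\otimes\omega),$$

$$\tfrac12g_{\pi'}(\rho'-\pi')=\int_0^\infty w(t)\frac\eta{\eta+t}\frac{dt}t+\tfrac\eta2\,g_{I_3\otimes\omega}(\Xi').$$

Applying (12) to both relative entropies yields

$$\Big|\int_0^\infty\big(e(t)-w(t)\big)\frac\eta{\eta+t}\frac{dt}t\Big|\le Cw(\eta).\tag{23}$$

Now take $\eta=y$ in (5). Its right side is at most $\max\sum_i(a_i-b_i)^2/b_i\le2G_{\pi'}(\rho'-\pi';1)$. So there is a coisometry with blocks $U_0,\dots,U_3:R\to W$ such that

$$\|\Psi_0-\sqrt\omega\,U_0\|_2^2+y\sum_{k=1}^3\|\Psi_k-\sqrt\omega\,U_k\|_2^2\le Cw(y).\tag{24}$$

Testing with the projector $\sum_{k\ge1}U_k^\dagger U_k$ shows that $e(y)\le Cw(y)$.

For a sharper estimate, put $b=\sqrt y$ and

$$k(t)=\frac{2b^2t}{(y+t)(b+t)(2b+t)}.$$

This is a linear combination of the kernels $\eta/(\eta+t)$ for $\eta=y,b,2b$. Its coefficients are bounded because $y\le b/2$. By (23),

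$$\int_0^\infty(e-w)\,k\,\frac{dt}t\le Cw(b).$$

On $[y,b]$ we have $k(t)\ge1-y/t-3t/(2b)$. Everywhere, $0\le k(t)\le\min(t/y,1,2b^2/t^2)$. Since $e$ and $w$ are nondecreasing and $G$ is nonincreasing,

$$e(y)\Big(\ln\frac by-\frac52\Big)\le\int_y^bG+Cw(b).$$

Using $e(y)\le Cw(y)$, we conclude that

$$e(y)\ln\frac1y\le2\int_y^{\sqrt y}G+Cw(\sqrt y).\tag{25}$$

*Step 2: the ensemble.* Let $\Pi$ attain $e(y)$, so that $\|\Psi_0\Pi\|_2^2+y\|\Psi\Pi^\perp\|_2^2=e(y)$. For $k=1,2,3$, define

$$Z_k=\Pi U_k^\dagger Q\,\Pi^\perp,\qquad Z_\theta=\sum_k\theta_kZ_k.$$

Since $\sum_kZ_kZ_k^\dagger\le\Pi$, the operator

$$O_\theta=(\Pi^\perp+Z_\theta)(\Pi^\perp+Z_\theta)^\dagger+\Pi-\sum_kZ_kZ_k^\dagger$$

is positive. Expanding it gives

$$O_\theta=I+Z_\theta+Z_\theta^\dagger+\sum_{k\ne l}\theta_k\bar\theta_lZ_kZ_l^\dagger.$$

Thus $O_\theta\le CI$ and $\mathbb EO_\theta=I$. Put $\omega_\theta=\Psi_0O_\theta\Psi_0^\dagger$. Then $|n_\theta-1|\le C\|\Psi_0\Pi\|_2$, which proves the first part of (20).

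Let $B_k'=\mathbb E\bar\theta_k\omega_\theta=\Psi_0Z_k\Psi_0^\dagger$. Since $Q\Psi_0^\dagger=\sqrt\omega$,

$$\omega^{-1/2}(B_k'-B_k)=Q\Big[\Pi(U_k^\dagger\sqrt\omega-\Psi_k^\dagger)-\Pi^\perp\Psi_k^\dagger-\Pi U_k^\dagger Q\,\Pi\Psi_0^\dagger\Big].$$

By (24) and the choice of $\Pi$, each term has squared Hilbert–Schmidt norm at most $Cw(y)/y=CG(y)$. This proves the second part of (20).

*Step 3: the cost.* We have $I(\theta;W)\le\mathbb ED(\omega_\theta\|\omega)$. Apply (11) and expand in the mutually orthogonal characters $\theta_k$, $\bar\theta_k$ and $\theta_k\bar\theta_l$ with $k\ne l$.

Both $G_\omega(B_k'^\dagger;0)$ and $G_\omega(\Psi_0Z_lZ_k^\dagger\Psi_0^\dagger;0)$ are at most $\|\Psi_0Z_k\|_2^2$, and $\sum_k\|\Psi_0Z_k\|_2^2\le e(y)$. In particular, $\sum_kG_\omega(B_k';s)\le e(y)/s$. Therefore

$$I(\theta;W)\le\int_0^y\sum_kG_\omega(B_k';s)\,ds+e(y)\ln\frac1y+Ce(y).$$

By (20), the integrand is at most $\big(\sqrt{G(s)}+\sqrt{CG(y)}\big)^2$. Since $\int_0^y\sqrt G\le2\sqrt{y\,w(y)}$, the integral is at most $J(y)+Cw(y)$. Now (25) gives (21). ∎

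Averaging over the threshold with a suitable heavy-tailed law gives the main inequality.

**Proposition 6.** For each $\delta>0$ there is $\gamma_1(\delta)>0$ with the following property. Let $\gamma\le\gamma_1(\delta)$ and $\lambda\ge\gamma$. Let $\rho_{AW}$ be $\delta$-regular, and let $\Lambda:W\to V$ be any channel. Then $\rho_W$ has a finite ensemble decomposition, with label $Y$, such that

$$I(E;V)-I(Y;V)\le\lambda\big[I(A;W)-I(Y;W)\big].\tag{26}$$

*Proof.* Perform the weak measurement $F_m$. Then apply Lemma 5 to each $\rho_m$ with a common threshold $y=e^{-\Omega}$. This gives $Y=(m,\theta)$ and operators $\omega_{m\theta}$ with traces $n_{m\theta}$.

Let $G_m,w_m,J_m$ be the profile of $\rho_m$ on $AW$, and put $H=\sum_mf_mG_m(1)$. Take $s_1,c_0$ from (15) for $\delta/3$.

We derive bounds for each $\Omega\ge L$ and average them under the law

$$\Pr(\Omega>x)=\min(1,L/x).$$

The constant $L$ will depend only on $\delta$. We take it large enough that $y\le1/4$ and, by (20), $n_{m\theta}\in[1/2,3/2]$.

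*Input side.* The function $u(x)=w_m(e^{-x})$ is nonincreasing. The right side of (21) for $\rho_m$ is

$$\int_\Omega^\infty u+2\int_{\Omega/2}^\Omega u+Cu(\Omega/2).$$

After averaging, the two integrals give $u(x)$ the weight $\Pr(\Omega\le x)+2\Pr(x<\Omega\le2x)$. This weight is $0$ below $L/2$, equals $2-L/x$ on $[L/2,L]$, and equals $1$ above $L$.

For $L$ large enough, the average is therefore at most

$$\int_{L/2}^\infty u+Cu(L/2)\le\int_{L/2-C}^\infty u\le J_m(s_1).$$

Data processing gives $I(m;W)+I(A;W|m)\le I(A;W)$. By the chain rule and (15), our upper bound on $I(Y;W)$ has average at most

$$I(A;W)-c_0H.\tag{27}$$

*Output side.* Let $\nu=\Lambda(\omega)$, and define

$$X_{m\theta}=\frac{\omega_{m\theta}-n_{m\theta}\,\omega}{\sqrt{n_{m\theta}}},\qquad\widehat G(s)=\sum_mf_m\,\mathbb E_\theta\,G_\nu(\Lambda X_{m\theta};s).$$

Since $\omega_{m\theta}\le Cn_{m\theta}\,\omega$, Lemma 2 gives $I(Y;V)\ge\int_0^{s_*}\widehat G$, where $s_*$ depends only on $\delta$. We bound $\widehat G$ in two ways.

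First, $\mathbb E_\theta\sqrt{n_{m\theta}}\,X_{m\theta}=B_{m,0}$ and $\mathbb E_\theta n_{m\theta}=1$. Cauchy–Schwarz and (18), applied on $AV$, give

$$\widehat G(s)\ge(\delta/9)\,G_V(s).\tag{28}$$

Second, by (20), $X_{m\theta}$ differs from $\omega_{m\theta}-\omega$ by an operator between $\pm C\sqrt{G_m(1)}\,\omega$. Consider its Fourier coefficients at $1,\theta_1,\theta_2,\theta_3$. By (20) and $\omega\ge\omega_m/3$, they differ from $B_{m,0},\dots,B_{m,3}$ by errors whose $G_\omega(\,\cdot\,;0)$ values sum to at most $CG_m(1)/y$.

Applying $\Lambda$ or increasing $s$ cannot enlarge these errors. Bessel's inequality and the identity in (18) therefore give $\sqrt{\widehat G(s)}\ge\sqrt{G_V(s)}-\sqrt{CH/y}$. Hence

$$\widehat G(s)\ge G_V(s)-C\sqrt{G_V(s)H/y}.\tag{29}$$

Put $s'=\gamma y^2$. Use (29) on $(0,s']$, and use $s\widehat G(s)\ge s'\widehat G(s')$ on $[s',\gamma]$. Since $G_V(s)\le w_V(\gamma)/s$ for $s\le\gamma$,

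$$\int_0^\gamma\widehat G\ge J_V(s')+2\Omega\,w_V(s')-C(1+\Omega)e^{-\Omega/2}\sqrt{\gamma H\,w_V(\gamma)}.$$

The subtracted term is at most $c_0\gamma H+Cw_V(\gamma)$.

Now set $u(x)=w_V(\gamma e^{-x})$. The variable $2\Omega$ has density $2L/x^2$ on $[2L,\infty)$. The first two terms thus have average

$$\int_{2L}^\infty\Big[\Big(1-\frac{2L}x\Big)+\frac{2L}x\Big]u(x)\,dx=J_V(\gamma e^{-2L})\ge J_V(\gamma)-2Lw_V(\gamma).$$

For $\sqrt\gamma<s_*$, (28) shows that the range $[\sqrt\gamma,s_*]$ contributes at least $(\delta/9)\,w_V(\sqrt\gamma)\ln(s_*/\sqrt\gamma)$. By (16), our lower bound on $I(Y;V)$ has average at least

$$I(E;V)-c_0\gamma H+\Big[\frac\delta9\ln\frac{s_*}{\sqrt\gamma}-C-2L\Big]w_V(\sqrt\gamma).\tag{30}$$

Choose $\gamma_1(\delta)$ so that the bracket is nonnegative.

By (27), (30) and $\lambda\ge\gamma$, our lower bound on $I(Y;V)-\lambda I(Y;W)$ has average at least $I(E;V)-\lambda I(A;W)$. Some value of $\Omega$ attains at least the average. Its ensemble satisfies (26). ∎

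## VI. Optimal Architecture

The following scheme is Shor's [3]. Our contribution is the proof that it is optimal.

1. *Signal selection.* Choose an ensemble attaining (1).
2. *Entanglement dilution.* Convert the shared ebits into purifications of the signal states $\tau_x$.
3. *Encoding and transmission.* Apply Shor's block encoding to Alice's halves and send them through the channel.
4. *Decoding.* Bob measures the outputs jointly with his halves.

**Theorem 7.**

(a) For every $P_0\in(0,\ln2]$ there is $\gamma_0>0$ such that every qubit channel of noise level $\gamma\le\gamma_0$ satisfies

$$\mathcal R_{\mathcal N^{\otimes n}}(nP)=n\,\mathcal R(P)\qquad\text{for all }n\ge1\text{ and }P_0\le P\le\ln2.$$

In particular, $\mathcal C(P)=\mathcal R(P)$ on this interval.

(b) Uniformly in the channel and in $P\in[0,\ln2]$, as $\gamma\to0$,

$$\mathcal C(P)=\ln2+P-\big(\gamma-\Gamma r(P)^2\big)\ln\frac1\gamma+O(\gamma).$$

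*Proof.* *Reduction.* Take a supporting line of $\mathcal R$ at $P$, with slope $1-\lambda\in[0,1]$. Put $\mathcal R_*=\mathcal R(P)-(1-\lambda)P$. An optimal ensemble for (1) then maximizes

$$S(\mathcal N\bar\tau)-\mathbb E\big[S(\Phi\tau_x)-\lambda S(\tau_x)\big]\tag{31}$$

over all ensembles, with value $\mathcal R_*$. By (7), $S(\mathcal N\bar\tau)\ge\ln2-O(\gamma\ell)$. Hence $\bar\tau\ge I/4$ and $\mathcal N\bar\tau>0$ for small $\gamma$.

Define $\Theta=\mathcal R_*I+\mathcal N^\dagger(\ln\mathcal N\bar\tau)$. For an $n$-qubit state $\rho$ with marginals $\rho_i$, put

$$\mathcal F_n(\rho)=S(\Phi^{\otimes n}\rho)-\lambda S(\rho)+\sum_{i=1}^n\operatorname{Tr}\Theta\rho_i,\qquad\mathcal F_0=0.$$

Adding a state $\tau$ to the optimal ensemble with infinitesimal weight shows that $\mathcal F_1(\tau)\ge0$. Also $\mathbb E\mathcal F_1(\tau_x)=0$.

For any $n$-use ensemble, bound the entropy of the mean output by its cross entropy with $(\mathcal N\bar\tau)^{\otimes n}$. The $n$-use version of (31) is then at most $n\mathcal R_*-\min\mathcal F_n$. Consequently

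$$\mathcal R_{\mathcal N^{\otimes n}}(nP)\le n\mathcal R(P)-\min\mathcal F_n.\tag{32}$$

Let $A$ be the first input, let $W$ be the others, and take $\Lambda=\Phi^{\otimes(n-1)}$. Every decomposition of $\rho_W$ into states $\omega_Y$ satisfies the identity

$$\begin{aligned}\mathcal F_n(\rho)={}&\mathcal F_1(\rho_A)+\mathbb E\mathcal F_{n-1}(\omega_Y)\\&+\big[I(Y;V)-I(E;V)\big]+\lambda\big[I(A;W)-I(Y;W)\big].\end{aligned}\tag{33}$$

*Part (b).* Take $Y=m$. By (19) and data processing, the second line of (33) is at least $-C_0\gamma$. Induction gives $\mathcal F_n\ge-nC_0\gamma$. Now use (2), (7) and (32).

*Part (a).* The supporting line and (7) give

$$\lambda P\ge\mathcal R(0)+P-\mathcal R(P)=\Gamma\big(1-r(P)^2\big)\ell-O(\gamma).$$

For small $\gamma$, it follows that $\lambda\ge c_1\gamma\ell\ge\gamma$, where $c_1>0$ depends only on $P_0$.

From $\mathcal F_1\ge0$ and (8), we get $\Theta\ge-O(\gamma\ell)I$. From $\mathbb E\mathcal F_1(\tau_x)=0$, we get $\operatorname{Tr}\Theta\bar\tau\le\lambda\ln2$. Since $\bar\tau\ge I/4$, these imply $\|\Theta\|=O(\lambda+\gamma\ell)$.

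Suppose that $\tau$ has an eigenvalue below $\delta\le1/2$. Compare it with $(1-t)\tau+tI/2$, at which $\mathcal F_1\ge0$. By (8),

$$\mathcal F_1(\tau)\ge\lambda\big[h(t/2)-h(\delta)-C_1t\big]-O(\gamma),$$

where $C_1$ depends only on $P_0$. Choose $t\in(0,1)$ with $h(t/2)\ge(C_1+2)t$, and then choose $\delta$ with $h(\delta)\le t$. Both depend only on $P_0$. For sufficiently small $\gamma$,

$$\mathcal F_1(\tau)\ge t\,c_1\gamma\ell-O(\gamma)\ge C_0\gamma.\tag{34}$$

Finally, require $\gamma_0\le\gamma_1(\delta)$. We prove $\mathcal F_n\ge0$ by induction, using (33).

- If $\rho_A\ge\delta I$, take $Y$ from Proposition 6. The second line of (33) is nonnegative.
- Otherwise, take $Y=m$. The second line is at least $-C_0\gamma$, and (34) compensates for it.

In both cases $\mathcal F_n(\rho)\ge\mathbb E\mathcal F_{n-1}(\omega_Y)\ge0$. Equation (32) gives the upper bound, and product ensembles attain it. ∎

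## VII. Analysis and Discussion

For the channel (3) with small $p,q$, we have $\gamma=(p+q)/2-pq/4$ and $\Gamma=\max(p/4,q/2)+O(\gamma^2)$. With $\mathsf e$ ebits per use and $r=r(\mathsf e\ln2)$, the capacity in bits per use is

$$1+\mathsf e-\Big[\frac{p+q}2-\max\Big(\frac p4,\frac q2\Big)r^2\Big]\log_2\frac1{p+q}+O(p+q).\tag{35}$$

For fixed $\mathsf e>0$ and small enough $p+q$, its exact value is given by the one-qubit optimization (1).

Equation (35) also shows how to adapt the signals to the noise. Two opposite Bloch vectors of length $r$ are optimal up to $O(p+q)$. They can be taken in the equatorial plane when $p\ge2q$, and on the $z$ axis when $p\le2q$. For depolarizing noise with total error probability $\gamma$, Theorem 7 holds with $\Gamma=\gamma/3$.

The architecture of [2] operates at $\mathsf e=1/5$ and carries at most $0.4$ bits per use, however its purification is tuned. At the same entanglement rate, the capacity tends to $1.2$ bits per use as the noise vanishes, although reaching it requires long blocks. Purification by Bob is part of a decoder, so it cannot raise the rate above (1) in the range of Theorem 7(a).

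The known endpoints do not determine the curve, even at leading order in the noise. Fix $0<P<\ln2$. Up to $O(\gamma)$:

- The converse $\min\{\mathcal C(0)+P,\ \mathcal C(\ln2)\}$ exceeds the capacity by $\Gamma\big(1-r(P)^2\big)\ln(1/\gamma)$.
- Time sharing between the endpoints falls short by $\Gamma\big(r(P)^2-1+P/\ln2\big)\ln(1/\gamma)$.

Both coefficients are positive, the second because $r(P)^2$ is strictly concave.

## VIII. Conclusion & Future Work

We have determined the capacity of superdense coding at any fixed positive entanglement rate over every sufficiently low-noise qubit channel. The converse holds at all block lengths and allows arbitrary entanglement between channel inputs.

The threshold $\gamma_0$ depends on $P_0$. We have not optimized it, and the proof does not certify a practical value. When $P$ tends to zero with the noise, we obtain only the $O(\gamma)$ estimate. We also assume known, memoryless noise and perfect stored entanglement. Extending the exact formula to strong noise and to imperfect memories remains open.
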